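\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem*{ques*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\mathsf{d}^\ast}
\newcommand{\Db}{\mathsf{D}}
\newcommand{\Diff}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Bernshteyn--Tait Bound for Difference Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
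A set of integers is a difference basis with respect to $n$ if each of $1,\ldots,n$ is a difference of two of its elements. Leech, refining work of R\'edei and R\'enyi, proved that such a set has at least $(1.5602\ldots-o(1))\sqrt{n}$ elements, and Bernshteyn and Tait proved that this constant can be increased. We give a short proof of their theorem, in which one application of the Fej\'er kernel replaces the numerical analysis of Toeplitz determinants.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$ be a positive integer. We call $A\subseteq\Z$ a \textbf{difference basis with respect to $n$} when the set $A-A\defeq\{a-b : a,b\in A\}$ contains $1,\ldots,n$, and hence every integer from $-n$ to $n$. The study of these sets goes back to R\'edei and R\'enyi \cite{RR}.

\begin{prob}
Estimate $\Db(n)$, the least cardinality of a difference basis with respect to $n$.
\end{prob}

R\'edei and R\'enyi proved that $\Db(n)^2/n$ converges and that its limit $\db$ lies between $2+4/(3\pi)$ and $8/3$. Better constructions were given by Leech \cite{Leech} and Golay \cite{Golay}, and Leech also raised the lower bound. To state his result, let $\theta=4.4934\ldots$ be the positive point at which $\sin(t)/t$ takes its least value, and put
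\[
\lambda \,\defeq\, 2-2\inf_{t\neq0}\frac{\sin t}{t} \,=\, 2-\frac{2\sin\theta}{\theta} \,=\, 2.4344\ldots.
\]

\begin{theo}[Leech--R\'edei--R\'enyi \cite{Leech}]\label{theo:LRR}
The limit $\db$ is at least $\lambda$.
\end{theo}

The purpose of this note is to give a simpler proof that equality does not hold.

\begin{theo}[Bernshteyn--Tait \cite{BT}]\label{theo:main}
For some $\epsilon>0$, we have $\db\geq\lambda+\epsilon$.
\end{theo}

The argument in \cite{BT} is the only earlier proof of Theorem~\ref{theo:main} that we know of. For bases contained in $\{0,\ldots,n\}$, an improvement on Leech's bound was announced by Balogh, Samotij, and Vijay \cite{BSV}. Madrid and Ramos \cite{MR} proved the analogous strict inequality for functions on $\R$, under an additional assumption on their tails.

We begin as Bernshteyn and Tait do. If $\db=\lambda$, then optimal bases, wrapped around a circle, have a limit measure with vanishing first Fourier coefficient and at most one atom. From here they show that the atom exists, compute its mass, and derive a convolution equation for the rest of the measure. They reach a contradiction by estimating the second and third Fourier coefficients of that remainder, using quadratic inequalities and Toeplitz determinants of orders $3$ and $4$.

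We need none of these later steps. Whatever the mass of the atom, the remainder has to balance it, so either the mass or the first Fourier coefficient of the remainder is large. In both cases the remainder has too many small differences. A single inequality expresses this, and it gives $\lambda\theta\leq3\pi$, which is false simply because $\lambda>2.4$ and $\theta>4$. The idea of counting small differences comes from the work of Erd\H{o}s and Tur\'an on Sidon sets \cite{ET}; for the use of low Fourier coefficients to strengthen such counts, see Green \cite{Green}.

\section{Preliminaries}

\subsubsection*{Measures}
We work on the circle $\T\defeq\R/2\pi\Z$, which has length $2\pi$. All measures are finite, nonnegative, and Borel, and $\delta_x$ is the unit mass at $x$. Every sequence of measures on $\T$ with bounded masses has a weak-$\ast$ convergent subsequence.

\subsubsection*{Differences and Fourier coefficients}
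For a measure $\mu$ on $\T$, let $\mu\ast\overline{\mu}$ be the image of $\mu\times\mu$ under $(x,y)\mapsto x-y$, and let $\widehat{\mu}(k)\defeq\int e^{ikx}\Diff\mu(x)$ for $k\in\Z$. The Fourier coefficients of $\mu\ast\overline{\mu}$ are the numbers $|\widehat{\mu}(k)|^2$. Since trigonometric polynomials are dense in $C(\T)$, it follows that $\mu_n\to\mu$ implies $\mu_n\ast\overline{\mu_n}\to\mu\ast\overline{\mu}$.

Our count of small differences takes the following form.

\begin{lemma}\label{lemma:Fejer}
Let $\tau$ and $\nu$ be measures on $\T$ with $\tau\ast\overline{\tau}\leq\nu$. If $\nu$ has constant density $c$ in a neighborhood of $0$, then
\[
\tau(\T)^2+2|\widehat{\tau}(1)|^2\,\leq\,2\pi c.
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel
\[
K_m(x)\,\defeq\,\sum_{|k|\leq m}\Bigl(1-\frac{|k|}{m}\Bigr)e^{ikx}\,=\,\frac1m\Bigl|\sum_{j=1}^m e^{ijx}\Bigr|^2
\]
is nonnegative, so
\[
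\tau(\T)^2+2\Bigl(1-\frac1m\Bigr)|\widehat{\tau}(1)|^2
\,\leq\,\sum_{|k|\leq m}\Bigl(1-\frac{|k|}{m}\Bigr)|\widehat{\tau}(k)|^2
\,=\,\int K_m\Diff(\tau\ast\overline{\tau})\,\leq\,\int K_m\Diff\nu.
\]
As $m\to\infty$, the last integral tends to $2\pi c$, because $\int_\T K_m(x)\Diff x=2\pi$ and $K_m\to0$ uniformly outside each neighborhood of $0$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Assume that $\db\leq\lambda$. Let $\nu$ be the image of Lebesgue measure on $[-1,1]$ under the map $t\mapsto\theta t\in\T$. It has no atoms and, since $\theta<2\pi$, it has density $1/\theta$ on the arc $|x|<2\pi-\theta$. The first step is the reduction from \cite{BT}, which we prove in full.

\begin{lemma}\label{lemma:limit}
There is a measure $\mu$ on $\T$ such that
\[
\mu(\T)=\sqrt{\lambda},\qquad \widehat{\mu}(1)=0,\qquad\text{and}\qquad \mu\ast\overline{\mu}=\nu\ \text{ on }\ \T\setminus\{0\}.
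\]
\end{lemma}

\begin{proof}
For each $n$, choose a difference basis $A_n$ with respect to $n$ of size $\Db(n)$. Along a subsequence, the measures $\mu_n\defeq n^{-1/2}\sum_{a\in A_n}\delta_{\theta a/n}$ converge to a measure $\mu$ with $\mu(\T)^2=\db$. Every integer from $-n$ to $n$ lies in $A_n-A_n$, so
\[
\mu_n\ast\overline{\mu_n}\,\geq\,\frac1n\sum_{|k|\leq n}\delta_{\theta k/n}.
\]
The right-hand side converges to $\nu$, and hence $\mu\ast\overline{\mu}=\nu+\rho$ for some measure $\rho\geq0$. Integrate $1-\cos x$ against both sides. As $\int_{-1}^1(1-\cos\theta t)\Diff t=\lambda$, the result is
\begin{equation}\label{eq:slack}
\db\,=\,\lambda+|\widehat{\mu}(1)|^2+\int(1-\cos x)\Diff\rho(x).
\end{equation}
The last two terms are nonnegative (which proves Theorem~\ref{theo:LRR}). Our assumption therefore forces $\db=\lambda$, $\widehat{\mu}(1)=0$, and $\rho(\T\setminus\{0\})=0$.
\end{proof}

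Two distinct atoms $x$, $y$ of $\mu$ would give $\mu\ast\overline{\mu}$ an atom at $x-y\neq0$, whereas $\nu$ has none. So we can write
\[
\mu\,=\,\tau+p\,\delta_z,
\]
where $\tau$ is an atomless measure, $z\in\T$, and $p\geq0$. By Lemma~\ref{lemma:limit},
\[
\tau(\T)=\sqrt{\lambda}-p\qquad\text{and}\qquad|\widehat{\tau}(1)|=p.
\]
Away from $0$ we have $\tau\ast\overline{\tau}\leq\mu\ast\overline{\mu}=\nu$, and at $0$ we have $(\tau\ast\overline{\tau})(\{0\})=\int\tau(\{y\})\Diff\tau(y)=0$. Thus $\tau\ast\overline{\tau}\leq\nu$ on all of $\T$, and Lemma~\ref{lemma:Fejer} gives
\[
\frac{2\pi}{\theta}\,\geq\,(\sqrt{\lambda}-p)^2+2p^2\,=\,\frac{2\lambda}{3}+\frac{(\sqrt{\lambda}-3p)^2}{3}\,\geq\,\frac{2\lambda}{3}.
\]
That is, $\lambda\theta\leq3\pi$. But $\lambda\theta>2.4\cdot4=9.6>3\pi$. Hence $\db>\lambda$, and Theorem~\ref{theo:main} holds with $\epsilon=\db-\lambda$. \qed

\section*{Concluding remarks}

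No explicit $\epsilon$ is proved in \cite{BT}, although the authors note that one could be extracted and report computations pointing to about $10^{-3}$. Since our argument never needs the mass of the atom, it is easy to run on a finite set, without measures or compactness. We record this variant, which is not needed for Theorem~\ref{theo:main}, with very crude constants.

\begin{prop*}
In Theorem~\ref{theo:main} one can take $\epsilon=10^{-16}$.
\end{prop*}

\begin{proof}
If not, then for every large $n$ there is a difference basis $A$ with $|A|^2\leq(\lambda+10^{-16})n$. Put $r\defeq10^{-5}$ and $x_a\defeq\theta a/n\in\T$. Write $\|x\|$ for the distance from $x$ to $0$ in $\T$, and $S(B)\defeq\sum_{b\in B}e^{ix_b}$ for $B\subseteq A$. For each integer $k$ with $|k|\leq n$, mark one pair $(a,b)\in A\times A$ with $a-b=k$. The finite form of \eqref{eq:slack} is
\[
|A|^2\,=\,(\lambda+o(1))n+|S(A)|^2+\sum_{(a,b)\text{ unmarked}}\bigl(1-\cos(x_a-x_b)\bigr).
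\]
So for large $n$ we have $|A|^2\geq2.4n$, and each of the last two terms is at most $r^3n/3$. In particular $|S(A)|\leq r|A|$ and, since $1-\cos r\geq r^2/3$, at most $rn$ unmarked pairs satisfy $\|x_a-x_b\|>r$.

The heaviest short arc plays the role of the atom. Let $N(x)\defeq\{a\in A:\|x_a-x\|\leq r\}$, choose $z$ maximizing $|N(z)|$, and set $B\defeq\{b\in A:\|x_b-z\|>3r\}$. Then $|S(A\setminus B)|\geq(1-3r)|A\setminus B|$, so
\[
|B|+|S(B)|\,\geq\,(1-4r)|A|.
\]
Fix $b\in B$. For $(a,a')\in N(x_b)\times N(z)$, the differences $x_a-x_{a'}$ lie in an arc of length $4r$ and satisfy $\|x_a-x_{a'}\|>r$. At most $2(4rn/\theta+1)\leq2rn$ of these pairs are marked and at most $rn$ are unmarked, whence $|N(x_b)|^2\leq|N(x_b)||N(z)|\leq3rn$. Consequently, $B\times B$ contains at most $|A|\sqrt{3rn}+rn\leq0.01n$ unmarked pairs.

Finally, let $K(x)\defeq\max\{1-\|x\|,0\}$, so that $\int K\Diff\nu=1/\theta$. We have $2\pi K(x)=\sum_k c_ke^{ikx}$, where $c_0=1$ and $c_k=2(1-\cos k)/k^2\geq0$ for $k\neq0$. As $c_{\pm1}>0.9$,
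\[
|B|^2+1.8|S(B)|^2\,\leq\,2\pi\sum_{a,b\in B}K(x_a-x_b)\,\leq\,2\pi\Bigl(\frac1\theta+0.01+o(1)\Bigr)n\,<\,1.5n.
\]
By Cauchy--Schwarz, the left-hand side is at least $\frac{9}{14}(|B|+|S(B)|)^2\geq\frac{9}{14}(1-4r)^2\cdot2.4n>1.5n$, a contradiction.
\end{proof}

There is little room for optimizing arguments of this kind. Chen and Gu \cite{CG} give a computer-assisted construction of a measure on $\R$ whose image $\mu$ under $t\mapsto\theta t$ satisfies $\mu\ast\overline{\mu}\geq\nu$ and $\mu(\T)^2<2.436778$. The inequality $\mu\ast\overline{\mu}\geq\nu$ alone therefore cannot give $\epsilon\geq0.0024$, and a positive answer to the next question would have to use more about sets of integers.

\begin{ques*}
Is $\db>2.44$?
\end{ques*}

\end{document}
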